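\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\ints}{\mathbb{Z}}
\newcommand{\field}{\mathbb{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\tilde{\mathcal{O}}}
\newcommand{\Sweep}{\textnormal{\textsc{Sweep}}}

\title{On Correcting Matrix Products by Binary Search:\\ An Elementary Proof of K\"unnemann's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
K\"unnemann (ESA 2018) proved that a product of two $n\times n$ integer matrices with at most $t$ wrong entries can be corrected deterministically in time $\Oh(\sqrt{t}n^2\log^{2+o(1)}n+t^2\log^{3+o(1)}n)$. We give a short, self-contained proof, which yields the better bound $\Oh(\sqrt{t}n^2+tn\log n)$. The idea is that a nonzero checksum need not be decoded: its partial sums are inner products with precomputed vectors, so binary search leads from the checksum to a wrong entry. The proof uses no fast polynomial arithmetic, Chinese remaindering, expanders or sparse recovery algorithm.

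The same checksums, together with fast polynomial multiplication, give a short proof of K\"unnemann's companion theorem on detecting up to $t$ errors, again with fewer logarithmic factors.
\end{abstract}

\section{Introduction}

Freivalds' algorithm~\cite{Freivalds79} tests in randomized time $\Oh(n^2)$ whether three $n\times n$ matrices satisfy $AB=C$. While studying its derandomization, K\"unnemann~\cite{Kuennemann18} obtained fast deterministic algorithms for integer matrices in the case that $C$ has at most $t$ wrong entries. The presence of errors can then be detected in time $\tOh(n^2+tn)$, and all of them can be corrected in time $\tOh(\sqrt{t}n^2+t^2)$.

Correction is by far the harder of the two. K\"unnemann's algorithm searches a quadtree of submatrices, guesses for each of them by doubling how many polynomial evaluations it needs, and keeps the evaluations at all levels current while $C$ changes. The later algorithms of~\cite{BennettGGW25,Graia26} instead rely on a compressed sensing decoder built from explicit expanders. This leads to the question behind this paper:
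\begin{center}
{\itshape Once a checksum reveals that there is an error, is there an elementary way to find one?}
\end{center}
We show that prefix sums and binary search suffice.

\subsection{Algorithmic Results: Detection and Correction from One Set of Checksums}

We reprove both main algorithmic theorems of~\cite{Kuennemann18}, in the same model and for the whole range of $t$. In both statements, the input consists of $n\times n$ matrices $A,B,C$ of polynomially bounded integers and an integer $1\le t\le n^2$, with the promise that $C$ and $AB$ differ in at most $t$ entries.

The first statement implies \cite[Theorem~1.3]{Kuennemann18}, where the bound is $\Oh((n^2+tn)\log^{2+o(1)}n)$.

\begin{theorem}\label{thm:detect}
We can decide deterministically whether $AB=C$ in time $\Oh(n^2\log n\log\log n+tn\log n)$.
\end{theorem}

The original proof of this theorem is already short. Ours dispenses with its reduction to $C=0$, its Chinese remaindering and its search for elements of high order, and it needs only polynomial multiplication in place of multipoint evaluation.

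Our main contribution is the proof of the second statement.

\begin{theorem}\label{thm:correct}
We can compute $AB$ deterministically in time $\Oh(\sqrt{t}n^2+tn\log n)$. In particular, taking $C=0$, a product $AB$ with at most $t$ nonzeroes can be computed within this time.
\end{theorem}

Since $t\le\sqrt{t}n$, the running time is $\Oh(\sqrt{t}n^2\log n)$. Hence Theorem~\ref{thm:correct} implies \cite[Theorem~1.4]{Kuennemann18}, where the bound is $\Oh(\sqrt{t}n^2\log^{2+o(1)}n+t^2\log^{3+o(1)}n)$. The complete proof consists of Lemma~\ref{lem:checks} and Section~\ref{sec:correct}. It takes only two facts for granted: Bertrand's postulate, and that a nonzero polynomial of degree $d$ over a field has at most $d$ roots.

\subsection{Further Related Work}

Randomized correction is possible in time $\tOh(n^2+tn)$~\cite{Pagh13,GasieniecLLPT17}. Roche~\cite{Roche18} refines this with a randomized algorithm that decodes rows by sparse polynomial interpolation. Deterministic bounds preceding~\cite{Kuennemann18} are $\Oh(n^2+t^2n\log^5n)$ by Kutzkov~\cite{Kutzkov13} and $\tOh(tn^2)$ by G\k{a}sieniec et al.~\cite{GasieniecLLPT17}.

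The work closest to ours is the elementary algorithm of Wu and Wang~\cite{WuW24}. It uses $\sqrt{t}$ checksums per row and column to flag faulty ones, recomputes all entries where flagged rows and columns cross, and then recomputes certain rows and columns in full. This takes time $\Oh(\sqrt{t}n^2+t^2n)$, which gives K\"unnemann's bound only for $t=\tOh(n^{2/3})$.

For $t=\Oh(n^\delta)$ and any $\varepsilon>0$, Bennett et al.~\cite{BennettGGW25} achieve deterministic time $\Oh(n^{\omega(\delta/2,1,1)+\varepsilon})$, where $\omega(\cdot,\cdot,\cdot)$ is the rectangular matrix multiplication exponent. Graia~\cite{Graia26} improves this to $\Oh(n^{\omega(\max\{\delta-1,0\},1,1)+\varepsilon})$. These algorithms extend to other rings, and for every fixed $\delta>0$ they are asymptotically faster than ours. Both, however, locate errors with the sparse recovery algorithm of Berinde et al.~\cite{BerindeGIKS08}, run on the expanders of Guruswami, Umans and Vadhan~\cite{GuruswamiUV09}. Our aim is a proof that needs no such tools.

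\paragraph*{Borrowed ideas}
Making one pass over the columns and one over the rows, with threshold $\sqrt{t}$, is due to G\k{a}sieniec et al.~\cite{GasieniecLLPT17} and is also used in~\cite{BennettGGW25}. Fixing one error at a time while updating stored test values, and searching by halving, appear in~\cite{Kuennemann18}. From Wu and Wang~\cite{WuW24} we take the device of defining checksum weights modulo a small prime while computing over $\ints$, as well as the form of the update. Our weights form a Cauchy matrix; such matrices were used for randomized verification in~\cite{BennettGGW24}. The test set of Section~\ref{sec:detect} is modeled on the parity checks of hyperbolic codes~\cite{SaintsH93}, and a similar trade-off between row and column measurements underlies~\cite{Graia26}.

The step we add is the binary search on precomputed partial sums of a \emph{single} failed checksum. Prefix sums and bisection are of course standard, but we are not aware of an earlier use of this step for the present problem.

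\subsection{Paper Organization}
Section~\ref{sec:prelim} defines the checksums and proves the one property we need of them. Section~\ref{sec:overview} sketches both arguments. Theorems~\ref{thm:detect} and~\ref{thm:correct} are proven in Sections~\ref{sec:detect} and~\ref{sec:correct}, which can be read independently. Section~\ref{sec:open} lists open questions.

\section{Preliminaries}
\label{sec:prelim}

As in~\cite{Kuennemann18}, we work on a word RAM with words of $\Theta(\log n)$ bits, so arithmetic on polynomially bounded integers takes constant time. We assume $n\ge2$ and write $[n]=\{1,\dots,n\}$. The $i$-th coordinate of a vector $x$ is $x[i]$. The rows of $A$ are $a_1,\dots,a_n$ and the columns of $B$ are $b_1,\dots,b_n$.

Throughout, $D:=AB-C$ refers to the \emph{current} value of $C$; this matrix is never stored. An \emph{error} is a position $(i,j)$ with $D_{i,j}\ne0$.

\paragraph*{Checksums}
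Let $p$ be a prime with $2n<p<4n$, which exists by Bertrand's postulate. For $2\le m\le 2n$, let $h_m\in[p-1]$ be the inverse of $m$ modulo $p$. Exhaustive search finds $p$ and all $h_m$ in time $\Oh(n^2)$. Define the symmetric \emph{integer} matrix $H$ by
\[ H_{u,i}:=h_{u+i}\qquad\text{for } u,i\in[n]. \]
We call the integer $(Hx)[u]$ the \emph{$u$-th checksum} of $x\in\ints^n$.

\begin{lemma}\label{lem:checks}
If $x\in\ints^n$ has exactly $z\ge1$ nonzeroes, then one of its first $z$ checksums is nonzero.
\end{lemma}
\begin{proof}
Let $T=\{i\mid x[i]\ne0\}$. After dividing $x$ by a power of $p$, we may assume that $p\nmid x[i_0]$ for some $i_0\in T$. Over $\field_p$, the polynomial
\[ R(X):=\sum_{i\in T}x[i]\prod_{k\in T\setminus\{i\}}(X+k) \]
has degree less than $z$. It is nonzero, because $R(-i_0)=x[i_0]\prod_{k\in T\setminus\{i_0\}}(k-i_0)\ne0$ in $\field_p$. Hence $R(u)\ne0$ for some $u\in[z]$. By the definition of $H$, we have $R(u)\equiv(Hx)[u]\cdot\prod_{k\in T}(u+k)\pmod p$, so $(Hx)[u]\ne0$.
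\end{proof}

\paragraph*{Fast Polynomial Multiplication}
The following standard result is used only for detection.

\begin{lemma}[Cantor and Kaltofen~\cite{CantorK91}]\label{lem:polymult}
Over any commutative ring, two polynomials of degree $\Oh(n)$ can be multiplied with $\Oh(n\log n\log\log n)$ ring operations.
\end{lemma}

For polynomially bounded integer coefficients, this gives the same bound on the running time: compute modulo a number $M=n^{\Oh(1)}$ that exceeds twice the absolute value of every coefficient of the product.

\section{Technical Overview}
\label{sec:overview}

For detection, we take checksums on both sides of $D$. A nonzero matrix with at most $t$ nonzeroes in $k$ nonzero columns has a nonzero column with at most $t/k$ of them. Two applications of Lemma~\ref{lem:checks} therefore expose a nonzero of $HDH$ at a position $(u,v)$ with $uv\le t$, and there are only $\Oh(t\log n)$ such positions.

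For correction, the obstacle is cancellation. To certify that a part of $D$ is zero, one needs about as many tests as that part could have errors, and this number is unknown. Most of the machinery in~\cite{Kuennemann18} serves to find out how many tests to spend on each submatrix.

Our search never certifies that a part of a column is zero. It takes one nonzero checksum of the column and keeps the weights of that checksum throughout. When a nonzero sum is split in two, one of the parts is nonzero, whatever cancellations occur. So $\Oh(\log n)$ splits lead to an error. Each split costs $\Oh(n)$ time once we know the weighted prefix sums of the rows of $A$, and these prefix sums are the same for all columns.

We fix errors in this way until the first $\lfloor\sqrt{t}\rfloor$ checksums of every column vanish. At that point at most $\sqrt{t}$ columns are still wrong. Every row then has at most $\sqrt{t}$ errors, and the same procedure applied to the rows removes them all.

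\section{Deterministically Detecting Up To \texorpdfstring{$t$}{t} Errors}
\label{sec:detect}

We derive Theorem~\ref{thm:detect} from the following consequence of Lemma~\ref{lem:checks}.

\begin{prop}\label{prop:hyperbola}
If $D$ has between $1$ and $t$ nonzeroes, then $(HDH)_{u,v}\ne0$ for some $u,v\in[n]$ with $uv\le t$.
\end{prop}
\begin{proof}
Let $k$ be the number of nonzero columns of $D$. One of them has at most $t/k$ nonzeroes, so by Lemma~\ref{lem:checks} there is some $u\le t/k$ for which the $u$-th row $y$ of $HD$ is nonzero. Every zero column of $D$ is a zero column of $HD$, so $y$ has at most $k$ nonzeroes. By Lemma~\ref{lem:checks} again, $(Hy)[v]\ne0$ for some $v\le k$. Since $H$ is symmetric, $(Hy)[v]=(HDH)_{u,v}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detect}]
We answer ``$AB=C$'' if and only if $(HDH)_{u,v}=0$ for all $u,v\in[n]$ with $uv\le t$. This is correct by Proposition~\ref{prop:hyperbola}.

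To compute these entries, note that $(Hx)[u]$ is the coefficient of $X^{n+u}$ in
\[ \Big(\sum_{m=2}^{2n}h_mX^m\Big)\Big(\sum_{i=1}^n x[i]X^{n-i}\Big). \]
As $H$ is symmetric, $4n$ such polynomial products yield $HA$, $BH$ and $HCH$. By Lemma~\ref{lem:polymult}, they take time $\Oh(n^2\log n\log\log n)$. Afterwards, any one entry of $HDH=(HA)(BH)-HCH$ can be computed in time $\Oh(n)$, and we need at most $\sum_{u=1}^n t/u=\Oh(t\log n)$ entries.
\end{proof}

\section{Deterministic Correction and Output-sensitive Multiplication}
\label{sec:correct}

We turn to Theorem~\ref{thm:correct}. Let $s:=\lfloor\sqrt{t}\rfloor\le n$.

\paragraph*{Partial checksums}
For $u\in[s]$ and $0\le m\le n$, define the prefix sum
\[ w_{u,m}:=\sum_{i=1}^m H_{u,i}\,a_i\in\ints^n. \]
The first $m$ terms of the $u$-th checksum of column $j$ of $D$ add up to
\begin{equation}\label{eq:partial}
f_{u,j}(m):=\sum_{i=1}^m H_{u,i}D_{i,j}=\langle w_{u,m},b_j\rangle-\sum_{i=1}^m H_{u,i}C_{i,j}.
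\end{equation}
Thus $f_{u,j}(0)=0$, and $f_{u,j}(n)$ is the full checksum. Given $w_{u,m}$, which does not depend on $C$, we can evaluate the right-hand side of~\eqref{eq:partial} in time $\Oh(n)$.

\paragraph*{The algorithm}
We call $\Sweep(A,B,C)$, given in Algorithm~\ref{alg:sweep}, and then $\Sweep(B^T,A^T,C^T)$. Both calls modify $C$ in place. We output $C$.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\Procedure{Sweep}{$A,B,C$}
\State compute $w_{u,m}$ for all $u\in[s]$ and $0\le m\le n$ \label{line:prefix}
\For{$j=1,\dots,n$}
  \State $\gamma_v\gets f_{v,j}(n)$ for all $v\in[s]$ \label{line:init}
  \While{there is some $u\in[s]$ with $\gamma_u\ne0$} \label{line:while}
    \State $\ell\gets0$, $r\gets n$
    \While{$r>\ell+1$} \Comment{invariant: $f_{u,j}(\ell)=0\ne f_{u,j}(r)$}
      \State $m\gets\lfloor(\ell+r)/2\rfloor$
      \State \textbf{if} $f_{u,j}(m)=0$ \textbf{then} $\ell\gets m$ \textbf{else} $r\gets m$
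    \EndWhile
    \State $d\gets\langle a_r,b_j\rangle-C_{r,j}$
    \State $C_{r,j}\gets C_{r,j}+d$ \label{line:fix}
    \State $\gamma_v\gets\gamma_v-H_{v,r}\,d$ for all $v\in[s]$ \label{line:update}
  \EndWhile
\EndFor
\EndProcedure
\end{algorithmic}
\caption{Fixing errors until the first $s$ checksums of every column of $AB-C$ vanish.}
\label{alg:sweep}
\end{algorithm}

\subsection{Correctness}

\begin{lemma}\label{lem:sweep}
A call of $\Sweep$ has the following properties.
\begin{enumerate}[label=\roman*)]
\item\label{enum:progress} Each iteration of the loop in Line~\ref{line:while} removes one error and creates none. In particular, the call terminates.
\item\label{enum:gap} After the call, every column has either no error or more than $s$ errors.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a column $j$. We show by induction that whenever Line~\ref{line:while} is reached, $\gamma_1,\dots,\gamma_s$ are the first $s$ checksums of column $j$ of $D$. This holds after Line~\ref{line:init}.

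Consider an iteration that picks $u$ with $\gamma_u\ne0$. Then $f_{u,j}(0)=0\ne f_{u,j}(n)$, and the binary search preserves $f_{u,j}(\ell)=0\ne f_{u,j}(r)$. It stops with $\ell=r-1$, so
\[ H_{u,r}D_{r,j}=f_{u,j}(r)-f_{u,j}(r-1)\ne0. \]
Hence $(r,j)$ is an error. Line~\ref{line:fix} changes $D_{r,j}$ from $d$ to $0$ and leaves the rest of $D$ as it is. This subtracts $H_{v,r}\,d$ from the $v$-th checksum, which Line~\ref{line:update} records. This completes the induction and proves~\ref{enum:progress}.

When the loop ends, the first $s$ checksums of column $j$ vanish, and the call does not modify this column again. Lemma~\ref{lem:checks} now gives~\ref{enum:gap}.
\end{proof}

After the first call there are at most $t$ errors, and every column containing one contains at least $s+1$. Since $t<(s+1)^2$, at most $s$ columns contain an error. Consequently, \emph{every row has at most $s$ errors}.

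The second call works on $B^TA^T-C^T=D^T$, whose columns are the rows of $D$. By Lemma~\ref{lem:sweep}, it creates no error and leaves every row of $D$ with either no error or more than $s$ errors. The latter is impossible, so at the end $C=AB$.

\subsection{Running Time}

At all times, each entry of $C$ is either an input entry or an entry of $AB$, and the entries of $H$ are less than $4n$. So all numbers that occur are polynomially bounded.

Constructing $H$ takes time $\Oh(n^2)$. Line~\ref{line:prefix} takes time $\Oh(sn^2)$, using $w_{u,m}=w_{u,m-1}+H_{u,m}a_m$. Line~\ref{line:init} evaluates~\eqref{eq:partial} a total of $sn$ times per call, which again takes time $\Oh(sn^2)$. This also covers the final test of Line~\ref{line:while} for each column.

An iteration of the loop in Line~\ref{line:while} evaluates~\eqref{eq:partial} $\Oh(\log n)$ times and performs $\Oh(n+s)$ further operations, so it takes time $\Oh(n\log n)$. By Lemma~\ref{lem:sweep}~\ref{enum:progress}, the two calls together make at most $t$ iterations. The total time is $\Oh(\sqrt{t}n^2+tn\log n)$, which proves Theorem~\ref{thm:correct}.\qed

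\section{Open Questions}
\label{sec:open}

Theorem~\ref{thm:correct}, like the original, bounds only the running time, and our table of prefix sums occupies $\Theta(\sqrt{t}n^2)$ words. Can the binary search be carried out in space $\Oh(n^2)$ without complicating the proof?

Graia's result~\cite{Graia26} implies deterministic correction in time $\Oh((n^2+tn)n^{\varepsilon})$ for every $\varepsilon>0$. Our binary searches already take only $\Oh(tn\log n)$ time in total; the term $\sqrt{t}n^2$ comes from Lines~\ref{line:prefix} and~\ref{line:init}. Is there an equally elementary algorithm running in time $\tOh(n^2+tn)$, perhaps one that starts its searches from the tests of Proposition~\ref{prop:hyperbola}?

\end{document}
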